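\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{lmma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thrm]{Remark}
\newtheorem{exmpl}[thrm]{Example}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\uy}{\underline y}

\title{Small-time expansions for the transition distributions\\ of L\'evy processes with rough L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process with characteristic exponent $\psi$ and arbitrary L\'evy measure $\nu$. The tails $\bbp(X_t\ge y)$ are shown to have a small-time polynomial expansion of order $n$, at almost every level $y>0$, as soon as $|\psi(\xi)|^{n-1}=O(|\xi|)$ at infinity. No density and no regularity are required of $\nu$. When this bound fails, a generic change of the jumps away from the origin destroys the expansion at every level of a prescribed half-line. The same alternative is obtained for every real order and every integer degree of smoothness of $\nu$. Below the critical order, the largest possible Hausdorff dimension of the set of exceptional levels is determined, whatever the small jumps are. The expansions of Figueroa-L\'opez and Houdr\'e are recovered as a special case.
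\end{abstract}

\section{Introduction}

L\'evy processes are the simplest models combining diffusion and jumps, and their behavior over short time spans is what matters in high-frequency statistics and in the pricing of options close to expiry. A real L\'evy process $X=(X_t)_{t\ge0}$ with triplet $(\sigma^2,b,\nu)$ is known through its characteristic exponent: $\bbe e^{i\xi X_t}=e^{t\psi(\xi)}$, where
\[
\psi(\xi)=ib\xi-\frac{\sigma^2\xi^2}{2}+\int\left(e^{i\xi x}-1-i\xi x{\bf 1}_{\{|x|\le1\}}\right)\nu(dx).
\]
Its tails, on the other hand, are seldom available in closed form.

Set $\bar\nu(y):=\nu([y,\infty))$. It is classical that $\bbp(X_t\ge y)=t\bar\nu(y)+o(t)$ at every level $y>0$ which is not an atom of $\nu$. This approximation asks nothing of $\nu$, at the price of discarding a small set of levels. Our purpose is to find out how far it can be continued on the same terms. Given a real number $q>1$, we say that the \emph{expansion of order $q$} holds at $y$ if there are numbers $d_k(y)$ such that
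\begin{equation}\label{Exp}
\bbp(X_t\ge y)=\sum_{1\le k\le q}d_k(y)\,\frac{t^k}{k!}+o(t^q),\qquad t\to0.
\end{equation}

Expansions of this kind were studied by R\"uschendorf and Woerner \cite{RW}. Correcting their result, Figueroa-L\'opez and Houdr\'e \cite[Theorem 3.2]{FH} proved that
\begin{equation}\label{FHExp}
\bbp(X_t\ge y)=\sum_{k=1}^nd_k(y)\,\frac{t^k}{k!}+O(t^{n+1}),
\end{equation}
uniformly in $y\ge\uy>0$, when $\nu$ has a density $s$ whose first $2n+1$ derivatives are bounded away from the origin. Extensions to stochastic volatility models and to jump-diffusions, again for smooth densities, are given in \cite{FGH,FLO}. Less regular densities have been treated at low orders. For $n=1$, a Lipschitz condition near $y$, together with boundedness away from the origin, is enough \cite[Proposition 2.1]{Fig}. Duval and Mariucci \cite{DM} assume that $s$ is bounded away from the origin and dominated near it by an $\alpha$-stable density. They bound the first order remainder of the two-sided tail by a multiple of $t^2$ if $\alpha<1$ and there is no drift, and, for symmetric processes, of $t^2\log(1/t)$ if $\alpha=1$ and of $t^{1+1/\alpha}$ if $\alpha>1$. In the opposite direction, Marchal \cite{Marchal} (see also \cite[Remark 3.6]{FH}) showed that a singularity of $\nu$ at $y$ can produce fractional powers of $t$ at that level. These results leave open whether, for a rough L\'evy measure, such levels are the exception or the rule.

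We show that the answer is decided by the growth of $\psi$. Suppose that the $r$-th derivative of $\bar\nu$ is a measure on $(0,\infty)$, of bounded mass on unit intervals away from the origin. \emph{For $r=1$, this is true of every L\'evy measure.} Our main result, Theorem \ref{AE}, is that (\ref{Exp}) then holds at almost every $y>0$ provided that
\begin{equation}\label{Growth}
|\psi(\xi)|^{q-1}=O(|\xi|^r),\qquad|\xi|\to\infty .
\end{equation}
Condition (\ref{Growth}) only involves the diffusion, the drift and the small jumps, and it cannot be weakened for any process. If it fails, then the jumps outside a neighborhood of the origin can be replaced by jumps with a $C^{r-1}$ density in such a way that (\ref{Exp}) fails at \emph{every} level $y\ge\uy$, even with $O(t^q)$ in place of $o(t^q)$ (Theorem \ref{Converse}). For instance, every L\'evy process satisfies
\begin{equation}\label{ThreeHalves}
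\bbp(X_t\ge y)=t\bar\nu(y)+o(t^{3/2})\quad\text{for almost every }y>0,
\end{equation}
and the second order coefficient exists almost everywhere, whatever the large jumps are, if and only if $\psi(\xi)=O(|\xi|)$.

Below the critical order the exceptional set is much smaller. Let
\[
\beta:=\inf\{\alpha>0:\psi(\xi)=O(|\xi|^\alpha)\text{ as }|\xi|\to\infty\}\in[0,2].
\]
This is the Blumenthal--Getoor index, with the diffusion and the drift taken into account. If $\bar\nu^{(r)}$ is uniformly locally in $L^p$ away from the origin and $\beta(q-1)<r$, then the levels at which (\ref{Exp}) fails form a set of Hausdorff dimension at most
\begin{equation}\label{Dim}
\theta_*:=1-p\,\big(r-\beta(q-1)\big)
\end{equation}
when $\theta_*\ge0$. When $\theta_*<0$, there is no such level and the expansion is uniform (Theorem \ref{DimThm}). The case $p=\infty$ contains (\ref{FHExp}). The bound (\ref{Dim}) is attained, again whatever the small jumps are (Theorem \ref{Converse}).

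As in \cite{RW,FH}, we begin by conditioning on the number of large jumps. This leads to a Taylor expansion in $t$ of $\bbe F(y-Y_t)$, where $Y$ has small jumps and $F$ is no smoother than $\bar\nu$. At the first order, and for H\"older functions, this problem is studied in \cite{KS}. At the critical order (\ref{Growth}), the last coefficient is a singular integral of a measure, and the law of $Y_t$ may itself be singular, so that no heat kernel estimate is available. We prove a weak type $(1,1)$ inequality for the maximal remainder by combining the decomposition of Calder\'on and Zygmund \cite{CZ} with the maximal ergodic theorem, the jumps being split anew at the scale of each interval of the decomposition. Related $L^p$ bounds for the generator itself, with rough L\'evy measures, can be found in \cite{DK,DR}. The use of Baire's theorem to saturate a dimension bound follows Jaffard \cite{Jaffard} and Bayart and Heurteaux \cite{BH}.

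Section \ref{SApp} describes a statistical consequence and Section \ref{SRed} contains the reduction to small jumps. The dimension bound is proved in Section \ref{SDim}, the almost everywhere expansion in Section \ref{SAE}, and their optimality in Section \ref{SConv}. Examples are given in Section \ref{SEx}. Lower tails are covered by applying the results to $-X$.

Our necessary conditions concern all the processes having given small jumps. We do not characterize the good levels of an individual process, which may be better than generic. The sum of a Brownian motion and a Poisson process, for example, has expansions of all orders at every non-integer level.

\section{An application: estimating the tail of an arbitrary L\'evy measure}\label{SApp}

Suppose that $X$ is observed on $[0,T]$ with mesh $\Delta=T/N$, and that $\bar\nu(y)$ is estimated by
\[
\widehat\nu(y):=\frac1T\sum_{i=1}^N{\bf 1}_{\{X_{i\Delta}-X_{(i-1)\Delta}\ge y\}}.
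\]
Since the increments are independent,
\[
\bbe\big(\widehat\nu(y)-\bar\nu(y)\big)^2\le\frac1T\,\frac{\bbp(X_\Delta\ge y)}{\Delta}+\left(\frac{\bbp(X_\Delta\ge y)}{\Delta}-\bar\nu(y)\right)^2 .
\]
Let $\psi(\xi)=O(|\xi|^\alpha)$ with $1\le\alpha\le2$. By Theorem \ref{AE}, with $r=1$ and $q=1+1/\alpha$, the bias is $O(\Delta^{1/\alpha})$ at almost every level. A mesh $\Delta=O(T^{-\alpha/2})$ therefore yields the mean-square error $O(1/T)$ of continuous observation, even if $\nu$ is singular or has a dense set of atoms. If $\psi(\xi)$ is not $O(|\xi|^\alpha)$, Theorem \ref{Converse} provides processes with the same small jumps whose bias is $O(\Delta^{1/\alpha})$ at no level $y\ge\uy$.

\section{Reduction to the small jumps}\label{SRed}

Throughout, $r\ge1$ is an integer, $1\le p\le\infty$, $q>1$, and $n:=\lfloor q\rfloor$. Derivatives are taken in the sense of distributions. When $p=1$, the $r$-th derivative is allowed to be a signed measure, $\|\cdot\|_1$ being then the total variation norm. Lebesgue outer measure is denoted by $|\cdot|$. Given $a\ge0$, we say that $\nu$ \emph{satisfies $H(r,p)$ beyond $a$} if
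\[
\sup_{z\ge a'}\big\|\bar\nu^{(r)}{\bf 1}_{[z,z+1]}\big\|_p<\infty\quad\text{for all }a'>a.
\]
Every L\'evy measure satisfies $H(1,1)$ beyond $0$. No condition is ever imposed on $\nu$ in $(-\infty,a]$.

Let $\calF_{r,p}$ be the space of left-continuous functions $F$ on $\bbr$ such that
\[
\|F\|_{r,p}:=\|F\|_p+\|F^{(r)}\|_p<\infty .
\]
Such functions have at most countably many discontinuities and satisfy $\|F\|_\infty\le C\|F\|_{r,p}$. It is important that they be defined everywhere, since they will be integrated against singular laws.

For a L\'evy process $Y$ with exponent $\psi_Y$ and L\'evy measure $\nu_Y$, let $P_tf(y):=\bbe f(y-Y_t)$, and let $A$ be the generator of $(P_t)$. For $m\ge0$, put
\[
R^m_tf:=P_tf-\sum_{k=0}^m\frac{t^k}{k!}A^kf .
\]
Iterating Dynkin's formula, as in \cite{FH}, gives
\begin{equation}\label{Dynkin}
R^m_tf=\int_0^t\frac{(t-u)^m}{m!}\,P_uA^{m+1}f\,du,\qquad f\in C_b^\infty .
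\end{equation}
We shall assume that, for some $\alpha>0$ and $K<\infty$,
\begin{equation}\label{GY}
|\psi_Y(\xi)|\le K(1+|\xi|)^\alpha,\qquad\xi\in\bbr,
\end{equation}
which is always possible with $\alpha=2$. The following estimates are standard (cf.\ \cite{Pruitt,Sato}), and are verified in the Appendix.

\begin{lmma}\label{Basic}
Under (\ref{GY}), the following hold, with constants depending on $Y$ only through $K$ and $\alpha$.
\begin{enumerate}
\item[(i)] For $0<\ell\le1$, we have $\nu_Y(\{|x|>\ell\})\le C\ell^{-\alpha}$ and
$Af=\pi_0*f+\ell\,\pi_1*f'+\ell^2\pi_2*f''$,
where the $\pi_i$ are signed measures, depending on $\ell$, of total variation at most $C\ell^{-\alpha}$.
\item[(ii)] For $t,x>0$, $\ \bbp(|Y_t|>x)\le2t\sup_{|\xi|\le2/x}|\psi_Y(\xi)|$.
\item[(iii)] If the jumps of $Y$ are bounded by $\eps\le1$, then $\bbp(|Y_t|\ge x)\le C_\eps(t/e)^{x/(2\eps)}$ for all $x\ge0$ and $0<t\le1$.
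\end{enumerate}
\end{lmma}

\begin{lmma}\label{Local}
Let $\nu$ satisfy $H(r,p)$ beyond $a$, and let $\uy>na$. There exist $\lambda\ge0$ and a L\'evy process $Y$, with $\psi_Y-\psi$ bounded, having the following property. For each $z\ge\uy$, there are $T_1,\dots,T_n\in\calF_{r,p}$ such that $\|T_k\|_{r,p}\le C$ and
\begin{equation}\label{LocEq}
\Big|\bbp(X_t\ge y)-e^{-\lambda t}\sum_{k=1}^n\frac{t^k}{k!}P_tT_k(y)\Big|\le Ct^{n+1},\qquad y\in[z,z+1],\ 0<t\le1,
\end{equation}
where $C$ does not depend on $z$.
\end{lmma}

\begin{proof}
Choose $a<a_1<a_2<\uy/n$, and then $0<\eps<a_1$ so small that $\delta:=2(n+1)\eps\le1\wedge(\uy-na_2)$. Let $\rho$ be the restriction of $\nu$ to $\{|x|>\eps\}$, let $\lambda$ be its mass, and let $Y$ be obtained from $X$ by deleting the jumps of modulus larger than $\eps$. Conditioning on the number of deleted jumps,
\begin{equation}\label{Cond}
\bbp(X_t\ge y)=e^{-\lambda t}\sum_{k\ge0}\frac{t^k}{k!}\,\bbe\,\rho^{*k}([y-Y_t,\infty)).
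\end{equation}
By Lemma \ref{Basic}(iii), $\bbp(|Y_t|\ge\delta)\le Ct^{n+1}$. So the term $k=0$ and the terms $k>n$ contribute at most $Ct^{n+1}$.

Take a smooth $0\le\chi\le1$ which vanishes on $(-\infty,a_1]$ and equals $1$ on $[a_2,\infty)$, and write $\rho=\rho_1+\rho_2$ with $\rho_2:=\chi\nu$. Then $\rho^{*k}=\rho_1^{*k}+\varpi_k*\rho_2$ for a finite measure $\varpi_k$, and $\rho_1^{*k}$ is carried by $(-\infty,ka_2]$. Hence, with $V(x):=\rho_2([x,\infty))$,
\[
\rho^{*k}([x,\infty))=\varpi_k*V(x),\qquad x>na_2,\ 1\le k\le n .
\]
The function $V$ is bounded and left-continuous, and $V'=\chi\bar\nu'$. By $H(r,p)$ and the boundedness of $\bar\nu$ on $[a_1,\infty)$, the derivatives of $V$ up to order $r$ have uniformly bounded $L^p$ norms on all unit intervals of $\bbr$. By Minkowski's inequality, so do those of $\varpi_k*V$. Fix $\zeta\in C_c^\infty$ equal to $1$ on $[-1,2]$, and set $T_k:=\zeta(\cdot-z)\,(\varpi_k*V)$. Then $\|T_k\|_{r,p}\le C$, and $T_k$ agrees with the tail of $\rho^{*k}$ on $(y-\delta,y+\delta)$. Replacing the latter by the former in (\ref{Cond}) thus costs at most $C\,\bbp(|Y_t|\ge\delta)$.
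\end{proof}

\section{Expansions outside a set of small dimension}\label{SDim}

We need to give a meaning to $R_t^mF$ for $F\in\calF_{r,p}$, and we do so by approximating $F$ from the left with smooth functions. Fix $\phi\in C_c^\infty((0,1))$ with $\int\phi=1$ and $\int x^i\phi(x)dx=0$ for $1\le i<r$. Let $\phi_j(x):=2^j\phi(2^jx)$, and
\[
F_0:=F*\phi_0,\qquad F_j:=F*(\phi_j-\phi_{j-1})\quad(j\ge1),\qquad W_J:=F-F*\phi_J .
\]
By left-continuity, $F*\phi_J=\sum_{j\le J}F_j$ converges to $F$ boundedly and at every point. The measure $\delta_0-\phi$ annihilates the polynomials of degree less than $r$, so it is the $r$-th derivative of a bounded left-continuous function vanishing outside $(0,1)$. Therefore,
\begin{equation}\label{WJ}
|W_J(y)|\le C\,2^{-J(r-1)}\,|F^{(r)}|\big([y-2^{-J},y)\big),\qquad y\in\bbr .
\end{equation}
Likewise, $\phi_1-\phi_0$ is the $r$-th derivative of a function in $C_c^\infty$, whence $\|F_j^{(i)}\|_p\le C_i2^{j(i-r)}\|F\|_{r,p}$ for all $i,j\ge0$. Lemma \ref{Basic}(i), with $\ell=2^{-j}$, then gives
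\begin{equation}\label{Pieces}
\big\|(A^kF_j)^{(i)}\big\|_p\le C_{i,k}\,2^{j(i+k\alpha-r)}\|F\|_{r,p}.
\end{equation}
We define $A^kF:=\sum_jA^kF_j$ at the points where this series converges absolutely. If $k\alpha<r$, it also converges absolutely in $L^p$, and its sum is the distribution $A^kF$.

\begin{lmma}\label{Sub}
Assume (\ref{GY}), and let $F\in\calF_{r,p}$ and $m\ge0$. There are Borel functions $\Phi_J:\bbr\to[0,\infty]$, $J\ge0$, such that, wherever $\Phi_J$ is finite, $A^kF$ is defined for $k\le m$ and
\[
|R^m_tF|\le\Phi_J\quad\text{for all }0<t\le2^{-J\alpha}.
\]
Moreover, let $0\le\theta\le1$, and let $\fm$ be a measure with $\fm(I)\le|I|^\theta$ for all non-degenerate intervals $I$. If $\eta\le r-(1-\theta)/p$ and $m\alpha<\eta<(m+1)\alpha$, then
\begin{equation}\label{PhiJ}
\|\Phi_J\|_{L^p(\fm)}\le C\,2^{-J\eta}\|F\|_{r,p},
\end{equation}
where $C$ does not depend on $J$, $F$ or $\fm$.
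\end{lmma}

\begin{proof}
Let $\ell:=2^{-J}$ and $t\le\tau:=\ell^\alpha$. We start from
\[
R_t^mF=\sum_{j\le J}R_t^mF_j+P_tW_J-\sum_{k\le m}\frac{t^k}{k!}\sum_{j>J}A^kF_j .
\]
The middle term is estimated by an average over time. Put
\[
W^*(y):=C\ell^{r-1}|F^{(r)}|([y-2\ell,y+\ell]).
\]
By (\ref{WJ}), $|W_J(y)|\le W^*(y-x)$ whenever $|x|\le\ell$. By Lemma \ref{Basic}(ii), there is $c\in(0,1]$ such that $\bbp(|Y_v|\le\ell)\ge1/2$ for $v\le c\tau$. For such $v$, we have $|W_J|\le2P_vW^*$, and so $|P_tW_J|\le2P_{t+v}W^*$. Averaging over $v$ and using (\ref{Dynkin}), we see that the first assertion holds with
\[
\Phi_J:=\tau^m\sum_{j\le J}\int_0^\tau|P_uA^{m+1}F_j|\,du+\frac{2}{c\tau}\int_0^{2\tau}P_uW^*du+\sum_{k\le m}\tau^k\sum_{j>J}|A^kF_j| .
\]

To prove (\ref{PhiJ}), let $\|F\|_{r,p}=1$. For a smooth $f$ and an interval $I$ of length $2^{-j}$, $\sup_I|f|\le2^{j/p}(\|f\|_{L^p(I)}+2^{-j}\|f'\|_{L^p(I)})$. Summing over a partition of $\bbr$,
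\[
\|f\|_{L^p(\fm)}\le2^{j(1-\theta)/p}\left(\|f\|_p+2^{-j}\|f'\|_p\right).
\]
Since $P_u$ is a contraction of $L^p$ commuting with differentiation, (\ref{Pieces}) gives
\begin{equation}\label{Trace}
\|P_uA^kF_j\|_{L^p(\fm)}\le C\,2^{j(k\alpha-\eta)},\qquad u\ge0 .
\end{equation}
By H\"older's inequality and Fubini's theorem, every translate of $W^*$ has $L^p(\fm)$ norm at most $C\ell^{r-1}\ell^{1-1/p}\ell^{\theta/p}\le C\ell^\eta$, and hence so does $P_uW^*$. Altogether,
\[
\|\Phi_J\|_{L^p(\fm)}\le C\tau^{m+1}\sum_{j\le J}2^{j((m+1)\alpha-\eta)}+C\ell^\eta+C\sum_{k\le m}\tau^k\sum_{j>J}2^{j(k\alpha-\eta)}\le C\ell^\eta .\qedhere
\]
\end{proof}

\begin{thrm}\label{DimThm}
Let $\nu$ satisfy $H(r,p)$ beyond $a$.
\begin{enumerate}
\item[(i)] If $\beta(q-1)<r-1/p$, then, for every $\uy>na$, (\ref{Exp}) holds uniformly in $y\ge\uy$, with coefficients bounded on $[\uy,\infty)$.
\item[(ii)] If $r-1/p\le\beta(q-1)<r$, then (\ref{Exp}) holds for all $y>na$ outside a set of Hausdorff dimension at most $\theta_*=1-p(r-\beta(q-1))$.
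\end{enumerate}
\end{thrm}

\begin{proof}
Let $\gamma:=q-1$ and $m:=n-1$. Take $\theta:=0$ in case (i), and any $\theta\in(\theta_*,1)$ in case (ii). Then $\beta\gamma<r-(1-\theta)/p$, and we can choose $\alpha>\beta$ and $\eta$ with
\[
\alpha\gamma<\eta<\min\{r-(1-\theta)/p,\ (m+1)\alpha\}.
\]
The process $Y$ of Lemma \ref{Local} satisfies (\ref{GY}). We apply Lemma \ref{Sub} to $F=T_k$, $1\le k\le n$.

In case (i), take for $\fm$ the Dirac mass at $y$. This gives $|R_t^mT_k(y)|\le Ct^{\eta/\alpha}$, and (\ref{Trace}) shows that $A^iT_k(y)$ is bounded for $i\le m$, all uniformly in $y$ and $z$. Since $\eta/\alpha>\gamma$ and $n+1>q$, inserting this in (\ref{LocEq}) proves (i).

In case (ii), let $E$ be the Borel set where $\sum_J2^{J\alpha\gamma}\Phi_J=\infty$. Outside $E$, the terms of this series tend to zero, so $R_t^mT_k=o(t^\gamma)$. By (\ref{PhiJ}), $\fm(E)=0$ for every $\fm$ as in Lemma \ref{Sub}. Frostman's lemma \cite[Theorem 8.8]{Mattila} states that a Borel set of positive $\theta$-dimensional Hausdorff measure carries a non-zero measure of this kind. Hence $\dim_HE\le\theta$. By (\ref{LocEq}), the levels in $[z,z+1]$ where (\ref{Exp}) fails are covered by $n$ such sets. It remains to let $\theta\downarrow\theta_*$ and to cover $(na,\infty)$ by countably many intervals.
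\end{proof}

\begin{remk}\label{Rem}\hfill
\begin{enumerate}
\item[(i)] Collecting the powers of $t$ in (\ref{LocEq}) gives, on $[z,z+1]$,
\begin{equation}\label{Coef}
d_k=\sum_{i=1}^k\binom ki(A-\lambda)^{k-i}T_i .
\end{equation}
In particular $d_1=\bar\nu$.
\item[(ii)] The hypothesis of \cite[Theorem 3.2]{FH} implies $H(2n+2,\infty)$ beyond $0$. As $\beta\le2$, part (i) then applies to every order less than $n+2$, which contains (\ref{FHExp}).
\item[(iii)] In fact, $H(2n,\infty)$ beyond $0$, that is, $2n-1$ bounded derivatives of $s$ on the positive side, is enough for (\ref{FHExp}). Indeed, (\ref{Dynkin}) and Lemma \ref{Basic}(i) give $|R_t^{n-1}(F*\phi_J)|\le Ct^n\|F\|_{2n,\infty}$, and (\ref{Pieces}), with $\alpha=2$, allows us to let $J\to\infty$. By Theorem \ref{Converse} applied to Brownian motion, with $r=2n-1$ and order $n+1$, a density with $2n-2$ bounded continuous derivatives can make (\ref{FHExp}) fail at every level $y\ge\uy$.
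\end{enumerate}
\end{remk}

\section{Expansions at almost every level}\label{SAE}

We turn to the critical order, where the series used above no longer converge. In this section $Y$ satisfies (\ref{GY}), and
\[
\gamma:=r/\alpha,\qquad m:=\text{the largest integer strictly less than }\gamma,\qquad R_t:=R_t^m .
\]
Until Theorem \ref{AE}, constants depend only on $K$, $\alpha$ and $r$.

Two tools will be needed. For a Borel function $f$, let
\[
M_tf:=\frac1t\int_0^tP_u|f|\,du,\qquad M^*f:=\sup_{t>0}M_tf .
\]
Since $(P_t)$ is a strongly continuous contraction semigroup on $L^1$ which also contracts $L^\infty$, the maximal ergodic theorem of Hopf, Dunford and Schwartz \cite[Section VIII.7]{DS} gives, with an absolute constant,
\begin{equation}\label{Hopf}
|\{M^*f>\Lambda\}|\le C\|f\|_1/\Lambda,\qquad\|M^*f\|_2\le C\|f\|_2 .
\end{equation}
Approximating $f\in L^1$ by continuous functions, we deduce that
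\begin{equation}\label{Wiener}
\lim_{t\to0}\frac1t\int_0^t\bbe|f(y-Y_u)-f(y)|\,du=0\quad\text{for a.e. }y .
\end{equation}
The second tool is an extension of (\ref{Dynkin}). If $F\in\calF_{r,1}$ and $1\le k\le m$, then for almost every $y$, and simultaneously for all $t\le1$,
\begin{equation}\label{Dynkin2}
R_t^{k-1}F(y)=\int_0^t\frac{(t-u)^{k-1}}{(k-1)!}\,P_uA^kF(y)\,du .
\end{equation}
To see this, sum (\ref{Dynkin}) over the $F_j$. We have $\sum_jP_tF_j=P_tF$ everywhere. By (\ref{Pieces}), the functions $\sum_j|A^iF_j|$, $i\le k$, and $\int_0^1P_u\sum_j|A^kF_j|\,du$ are integrable, hence almost everywhere finite. The same argument applies to $e^{-\lambda t}P_t$ and its generator $A-\lambda$.

The key point is that, away from the support of a function, one more power of $t$ is available than its smoothness would suggest. The reason is that the support can essentially only be reached by a jump.

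\begin{lmma}\label{Bump}
Let $B\in\calF_{r,1}$ vanish outside $[0,1]$. There is a Borel function $g\ge0$ with $\|g\|_1\le C\|B\|_{r,1}$ such that, for almost every $y\notin[-1,2]$, we have $|A^kB(y)|\le g(y)$ for $k\le m$,
\begin{equation}\label{BumpEq}
|R_tB(y)|\le t^{m+1}\big(g(y)+M_tg(y)\big)\quad\text{for all }0<t\le1,
\end{equation}
and $t^{-(m+1)}R_tB(y)$ has a finite limit as $t\to0$.
\end{lmma}

\begin{proof}
Let $\|B\|_{r,1}=1$ and $\eps:=1/(2m+4)$. Let $\rho$ be the restriction of $\nu_Y$ to $\{|x|>\eps\}$. Its mass $\lambda$ is at most $C$. Deleting the corresponding jumps from $Y$ leaves a process $Y^0$ which satisfies (\ref{GY}) with constant $K+2\lambda$. Let $S_tf(y):=e^{-\lambda t}\bbe f(y-Y_t^0)$, and let $A_0$ be the generator of $(S_t)$. Then
\[
P_tf=\sum_{k\ge0}\frac{t^k}{k!}S_t(\rho^{*k}*f),\qquad Af=A_0f+\rho*f,\qquad|S_tf|\le P_t|f| .
\]
Put $B^{[k]}:=\rho^{*k}*B$, so that $\|B^{[k]}\|_{r,1}\le\lambda^k$. All these operators commute, and so, almost everywhere,
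\[
\sum_{i\le m}\frac{t^i}{i!}A^iB=\sum_{k\le m}\frac{t^k}{k!}\sum_{i\le m-k}\frac{t^i}{i!}A_0^iB^{[k]} .
\]
The operator $A_0$ enlarges supports by at most $\eps$, so $A_0^iB=0$ almost everywhere outside $[-1,2]$ for $i\le m$. For $1\le k\le m$, the function $f_k:=A_0^{m+1-k}B^{[k]}$ has $L^1$ norm at most $C$, because $m+1-k\le m<\gamma$. Applying (\ref{Dynkin2}) to $(S_t)$ and $B^{[k]}$, we obtain, almost everywhere outside $[-1,2]$ and for all $t\le1$,
\begin{equation}\label{Three}
R_tB=S_tB+\sum_{k=1}^m\frac{t^k}{k!}\int_0^t\frac{(t-u)^{m-k}}{(m-k)!}\,S_uf_k\,du+\sum_{k>m}\frac{t^k}{k!}\,\rho^{*k}*S_tB .
\end{equation}
Let $\varrho(y)$ be the distance from $y$ to $[0,1]$. As $\|B\|_\infty\le C$, Lemma \ref{Basic}(iii) gives $|S_tB|\le C(t/e)^{(m+2)\varrho}$. Hence $|S_tB|\le Ce^{-\varrho}$ everywhere, and $|S_tB|\le Ct^{m+2}e^{-\varrho}$ outside $[-1,2]$. The $k$-th term of the middle sum in (\ref{Three}) is at most $t^{m+1}M_tf_k$. Thus the required bounds hold with
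\[
g:=C\sum_{k\ge0}\frac{\rho^{*k}*e^{-\varrho}}{k!}+\sum_{k=1}^m|f_k|+\sum_{k\le m}|A^kB| .
\]

Finally, divide (\ref{Three}) by $t^{m+1}$. The first term and the terms $k>m+1$ are $O(t)$. The term $k=m+1$ converges at every continuity point of $B^{[m+1]}$. The terms $1\le k\le m$ converge almost everywhere by (\ref{Wiener}), applied to $Y^0$.
\end{proof}

\begin{prop}\label{Max}
For $F\in\calF_{r,1}$, let $R^*F:=\sup_{0<t\le1}t^{-\gamma}|R_tF|$. Then
\begin{equation}\label{Weak}
|\{R^*F>C\Lambda\}|\le C\,\frac{\|F\|_{r,1}}{\Lambda}\quad\text{for all }\Lambda\ge\|F\|_{r,1},\ \Lambda>0.
\end{equation}
Moreover, $t^{-\gamma}R_tF$ has a finite limit almost everywhere as $t\to0$. This limit is zero if $\gamma$ is not an integer.
\end{prop}

\begin{proof}
We first decompose $F$. Let $\mu:=F^{(r)}$, and let $\{Q\}$ be the maximal dyadic intervals, closed on the left and open on the right, such that $|\mu|(Q)>\Lambda|Q|$. They are disjoint and of length less than $1$. They satisfy $|\mu|(Q)\le2\Lambda|Q|$ and $\sum|Q|\le\|F\|_{r,1}/\Lambda$, and outside their union $\mu$ has a density bounded by $\Lambda$. Let $\Omega$ be the union of the closed concentric intervals $3Q$ of triple length.

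Let $p_Q$ be the polynomial of degree less than $r$ such that $b_Q:={\bf 1}_Q\,(\mu-p_Q\,dx)$ annihilates all polynomials of degree less than $r$. By scaling, $|p_Q|\le C|\mu|(Q)/|Q|\le C\Lambda$ on $Q$. The function
\[
B_Q(y):=\int_{(-\infty,y)}\frac{(y-x)^{r-1}}{(r-1)!}\,b_Q(dx)
\]
is left-continuous, vanishes outside $Q$, and satisfies
\begin{equation}\label{BQ}
B_Q^{(r)}=b_Q,\qquad\|B_Q\|_{r,1}\le C|\mu|(Q),\qquad|B_Q|\le C|Q|^{r-1}|\mu|(Q)\le C\Lambda|Q|^r .
\end{equation}
The series $\sum B_Q$ converges uniformly and in $\calF_{r,1}$. So $G:=F-\sum B_Q$ is left-continuous, and
\begin{equation}\label{Good}
\|G\|_{r,\infty}\le C\Lambda,\qquad\|G\|_{r,1}\le C\|F\|_{r,1},\qquad\|G\|_{r,2}^2\le C\Lambda\|F\|_{r,1}.
\end{equation}
In particular, $G$ is continuous and $G^{(r)}$ is an integrable function. For $k\le m$, the series $\sum A^kB_Q$ converges absolutely in $L^1$, by (\ref{Pieces}). Hence $R_tF=R_tG+\sum R_tB_Q$ for all $t$, outside one null set.

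Next, we estimate $R^*G$. If $\gamma$ is not an integer, then $m\alpha<r<(m+1)\alpha$. Lemma \ref{Sub}, with $p=\infty$, $\eta=r$ and Dirac masses, gives $R^*G\le C\Lambda$ everywhere. If $\gamma=m+1$, then (\ref{GY}) and Plancherel's theorem give $\|A^\gamma G\|_2\le C\|G\|_{r,2}$. By mollification, (\ref{Dynkin}) holds for $G$ almost everywhere, for each fixed $t$. Both sides being continuous in $t$ for almost every $y$, it holds for all $t$ outside one null set. Thus $R^*G\le M^*(A^\gamma G)$ almost everywhere, and (\ref{Hopf}) and (\ref{Good}) yield $|\{R^*G>\Lambda\}|\le C\|F\|_{r,1}/\Lambda$. In both cases,
\begin{equation}\label{GoodBound}
|\{R^*G>C\Lambda\}|\le C\|F\|_{r,1}/\Lambda .
\end{equation}

Consider now one interval $Q=[z,z+\ell)$, and let $\tau_Q:=\ell^\alpha$, so that $\tau_Q^\gamma=\ell^r$. The process $(Y_{\tau_Qt}/\ell)_{t\ge0}$ satisfies (\ref{GY}) with the same $K$, since $\ell^\alpha(1+|\xi|/\ell)^\alpha\le(1+|\xi|)^\alpha$. The function $B_Q(z+\ell\,\cdot)$ has norm at most $C\ell^{r-1}|\mu|(Q)$ in $\calF_{r,1}$. Let $\tilde g$ be given by Lemma \ref{Bump} for this pair, and define $g_Q(z+\ell x):=\ell^{-r}\tilde g(x)$. Then $\|g_Q\|_1\le C|\mu|(Q)$ and, almost everywhere outside $3Q$,
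\begin{align*}
|R_tB_Q|&\le(t/\tau_Q)^{m+1}\tau_Q^\gamma\,(g_Q+M_tg_Q)\le t^\gamma(g_Q+M_tg_Q)&&\text{if }t\le\tau_Q,\\
t^k|A^kB_Q|&\le(t/\tau_Q)^k\tau_Q^\gamma\,g_Q\le t^\gamma g_Q&&\text{if }t>\tau_Q,\ k\le m .
\end{align*}
For $t>\tau_Q$ it remains to handle $P_tB_Q$, and we treat all such intervals at once. Since they are disjoint, (\ref{BQ}) gives $\sum_{\tau_Q<t}|B_Q|\le C\Lambda t^\gamma$ at every point, and this bound is preserved by $P_t$. Setting $g:=\sum g_Q$, we conclude that
\[
R^*F\le R^*G+C\Lambda+Cg+M^*g\quad\text{almost everywhere outside }\Omega .
\]
As $\|g\|_1\le C\|F\|_{r,1}$ and $|\Omega|\le3\|F\|_{r,1}/\Lambda$, the inequality (\ref{Weak}) follows from (\ref{Hopf}) and (\ref{GoodBound}).

To prove the convergence, let $\omega F(y)$ be the oscillation of $t^{-\gamma}R_tF(y)$ as $t\to0$ if $\gamma$ is an integer, and the upper limit of its modulus otherwise. Then $\omega$ is subadditive and $\omega F\le2R^*F$, up to null sets. Keep the above decomposition, enumerate the intervals, and let
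\[
H_N:=G*\phi_N+\sum_{i\le N}B_{Q_i}.
\]
By (\ref{Dynkin}) and by Lemma \ref{Bump}, rescaled as above, $\omega H_N=0$ almost everywhere outside $\Omega$. Since $G^{(r)}$ is an integrable function, $\|F-H_N\|_{r,1}\to0$. For $\delta>0$, we apply (\ref{Weak}) to $F-H_N$ at height $\delta$ and get
\[
|\{\omega F>2C\delta\}\setminus\Omega|\le C\|F-H_N\|_{r,1}/\delta\longrightarrow0 .
\]
Thus $\omega F=0$ almost everywhere outside $\Omega$, and $|\Omega|\to0$ as $\Lambda\to\infty$.
\end{proof}

We can now prove the main result.

\begin{thrm}\label{AE}
Let $\nu$ satisfy $H(r,1)$ beyond $a$, which is no restriction if $r=1$ and $a=0$. If $|\psi(\xi)|^{q-1}=O(|\xi|^r)$ as $|\xi|\to\infty$, then (\ref{Exp}) holds for almost every $y>na$. Moreover, for each compact interval $I\subset(na,\infty)$, there is $C<\infty$ such that, for all $\Lambda>0$,
\begin{equation}\label{WeakTail}
\bigg|\bigg\{y\in I:\ \sup_{0<t\le1}t^{-q}\Big|\bbp(X_t\ge y)-\sum_{1\le k<q}d_k(y)\frac{t^k}{k!}\Big|>\Lambda\bigg\}\bigg|\le\frac C\Lambda .
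\end{equation}
\end{thrm}

\begin{proof}
It suffices to consider $I=[z,z+1]$. The process $Y$ of Lemma \ref{Local} satisfies (\ref{GY}) with $\alpha:=r/(q-1)$, so that $\gamma=q-1$. In (\ref{LocEq}), write
\[
P_tT_k=\sum_{i\le m}\frac{t^i}{i!}A^iT_k+R_tT_k .
\]
By Proposition \ref{Max}, for almost every $y$, $R_tT_k(y)$ is a constant times $t^\gamma$ plus $o(t^\gamma)$, the constant being zero unless $\gamma$ is an integer. Since $k\ge1$ and $n+1>q$, this proves (\ref{Exp}), with $d_k$ given by (\ref{Coef}) for $k<q$. The supremum in (\ref{WeakTail}) is at most
\[
C\Big(1+\sum_{k=1}^nR^*T_k+\sum_{k=1}^n\sum_{i\le m}|A^iT_k|\Big),
\]
and the functions $A^iT_k$ are integrable. So (\ref{WeakTail}) follows from (\ref{Weak}) for large $\Lambda$. For bounded $\Lambda$ it is trivial.
\end{proof}

\begin{remk}
For $r=\alpha=1$, Proposition \ref{Max} contains two classical facts. When $Y_t=t$, it is Lebesgue's theorem on the differentiation of functions of bounded variation. When $Y$ is a Cauchy process, the limit is a multiple of the Hilbert transform of the measure $F'$. This is why, at a critical integer order, the last coefficient need not be locally integrable, and why (\ref{WeakTail}) is only of weak type.
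\end{remk}

\section{Failure of the expansions}\label{SConv}

In this section $X$ is any L\'evy process. Fix $\uy>0$ and $0<\eps\le1\wedge\uy/(2n+2)$, and let $Y$ be obtained from $X$ by deleting the jumps of modulus larger than $\eps$. Let $\calW_{r,p}$ be the closure of the non-negative functions of $C_c^\infty((\eps,\infty))$ in the norm
\[
\|w\|:=\|w\|_1+\sum_{i<r}\|w^{(i)}\|_p .
\]
This is a complete metric space, and $\calW_{r,\infty}\subset C_b^{r-1}$. For $w\in\calW_{r,p}$, let $X^w$ be the sum of $Y$ and of an independent compound Poisson process with L\'evy density $w$. Its L\'evy measure satisfies $H(r,p)$ beyond $\eps$, and its exponent differs from $\psi$ by a bounded function. A property is \emph{generic} if it holds for all $w$ in a dense $G_\delta$ subset of $\calW_{r,p}$.

No regular variation is assumed of $\psi$. As a substitute, we rescale $Y$ along the frequencies where its exponent sets a record.

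\begin{lmma}\label{Blow}
Let $\alpha>0$, and suppose that $\psi(\xi)$ is not $O(|\xi|^\alpha)$. There are $\xi_j\to\infty$ and $\tau_j>0$ with $\tau_j\xi_j^\alpha\to0$, and a L\'evy process $Y^\infty$ with exponent $\psi_\infty$, such that $\xi_jY_{\tau_jt}\to Y^\infty_t$ in law for every $t$, and
\[
0<|\psi_\infty(1/2)|<|\psi_\infty(1)|=1 .
\]
\end{lmma}

\begin{proof}
Let $\xi_j$ maximize $|\psi_Y(\xi)|/\xi^\alpha$ over $[1,j]$, and let $\tau_j:=1/|\psi_Y(\xi_j)|$. Then $\xi_j\to\infty$, $\tau_j\xi_j^\alpha\to0$, and
\[
\tau_j|\psi_Y(u\xi_j)|\le|u|^\alpha+C\tau_j,\qquad|u|\le1 .
\]
By Lemma \ref{Basic}(ii), the variables $\xi_jY_{\tau_j}$ are tight. Along a subsequence they converge to an infinitely divisible law, and their exponents converge to the exponent $\psi_\infty$ of that law \cite[Lemmas 7.7 and 7.8]{Sato}. This gives the convergence for every $t$, as well as $|\psi_\infty(1)|=1$ and $|\psi_\infty(1/2)|\le2^{-\alpha}$. If $\psi_\infty(1/2)$ were zero, each $Y_t^\infty$ would lie in $4\pi\mathbb Z$ almost surely, and $\psi_\infty(1)$ would be zero too.
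\end{proof}

\begin{thrm}\label{Converse}\hfill
\begin{enumerate}
\item[(i)] Suppose that (\ref{Growth}) fails, and let $1\le p\le\infty$. Then, for generic $w\in\calW_{r,p}$, there is no level $y\ge\uy$ at which $\bbp(X_t^w\ge y)$ is a polynomial in $t$ plus $O(t^q)$.
\item[(ii)] Suppose that $p<\infty$ and $r-1/p<\beta(q-1)\le r$. Then, for generic $w\in\calW_{r,p}$, the set of levels at which (\ref{Exp}) fails for $X^w$ has Hausdorff dimension exactly $\theta_*$ in every non-degenerate subinterval of $[\uy,\infty)$.
\end{enumerate}
\end{thrm}

\begin{proof}
Write $\gamma:=q-1$. By countable intersection, we may work in a fixed non-degenerate compact interval $I\subset[\uy,\infty)$. Let $I'\subset(\eps,\infty)$ be a compact interval containing $I$ in its interior.

We begin with an argument common to both parts. Set
\[
v_w(t,y):=\sum_{k\ge1}\frac{t^k}{k!}\,\bbe\int_{y-Y_t}^\infty w^{*k}(x)\,dx=e^{t\|w\|_1}\bbp(X_t^w\ge y)-\bbp(Y_t\ge y).
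\]
By Lemma \ref{Basic}(iii), $\bbp(Y_t\ge y)=O(t^{n+1})$ for $y\ge\uy$. For a function $u$ on $[0,1]$, let $[u]$ be its distance in $L^1([0,1])$ to the polynomials of degree at most $n$. This is a seminorm. Define
\[
D_w(\tau,y):=\big[\,t\mapsto v_w(\tau t,y)\,\big],
\]
which is jointly continuous in $(w,y)$. If $\bbp(X_t^w\ge y)$ is a polynomial plus $O(t^q)$, then $D_w(\tau,y)=O(\tau^q)$ as $\tau\to0$.

The functions $w_0\in C_c^\infty((\eps,\infty))$ which are non-negative, and positive on $I'$, are dense in $\calW_{r,p}$. Fix one of them. By (\ref{Dynkin}), $D_{w_0}(\tau,y)\le C\tau^{n+1}$ for all $y$ and $\tau\le1$. For an exponent $\alpha$ to be chosen, take $\xi_j,\tau_j$ from Lemma \ref{Blow}, and put $c_j:=(\tau_j\xi_j^{-\alpha})^{\gamma/2}$. Then
\begin{equation}\label{Amp}
c_j\xi_j^{\alpha\gamma}\to0,\qquad c_j\tau_j^{-\gamma}\to\infty .
\end{equation}
We shall construct smooth functions $\varphi_j$ supported in $I'$, with $|\varphi_j|\le2c_j$, and compact sets $\Gamma_j\subset I$, such that $w_j:=w_0-\varphi_j'$ is eventually non-negative, $\|w_j-w_0\|\to0$, and
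\begin{equation}\label{Low}
\liminf_{j\to\infty}\ \inf_{y\in\Gamma_j}\big[\,t\mapsto t\,c_j^{-1}P_{\tau_jt}\varphi_j(y)\,\big]>0 .
\end{equation}
Granting this, note that $w_j$ has the same mass as $w_0$. The tails of $w_j^{*k}$ and $w_0^{*k}$ therefore differ by the convolution of $\varphi_j$ with a measure of mass $k\|w_0\|_1^{k-1}$. Consequently,
\[
|v_{w_j}(t,y)-v_{w_0}(t,y)-tP_t\varphi_j(y)|\le Cc_jt^2,\qquad t\le1 .
\]
By (\ref{Low}), there is $c>0$ such that $D_{w_j}(\tau_j,y)\ge c\,c_j\tau_j-Cc_j\tau_j^2-C\tau_j^{n+1}$ on $\Gamma_j$ for large $j$. In view of (\ref{Amp}),
\begin{equation}\label{Large}
\inf_{y\in\Gamma_j}\tau_j^{-q}D_{w_j}(\tau_j,y)\longrightarrow\infty .
\end{equation}

\emph{Proof of (i).} Take $\alpha:=r/\gamma$, $\Gamma_j:=I$, and
\[
\varphi_j(y):=c_j\zeta(y)f(\xi_jy),\qquad f(x):=\cos x+\sin(x/2),
\]
where $0\le\zeta\le1$ is smooth, supported in $I'$, and equal to $1$ near $I$. By (\ref{Amp}), the first $r$ derivatives of $\varphi_j$ tend to zero uniformly. So $w_j\ge0$ eventually and $\|w_j-w_0\|\to0$.

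Let $y_j\in I$, and pass to a subsequence along which $\xi_jy_j\to x$ modulo $4\pi$. Then $c_j^{-1}P_{\tau_jt}\varphi_j(y_j)$ converges boundedly to
\[
\bbe f(x-Y_t^\infty)=\operatorname{Re}\big(e^{-ix}e^{t\psi_\infty(1)}\big)-\operatorname{Im}\big(e^{-ix/2}e^{t\psi_\infty(1/2)}\big).
\]
The exponents in the first term have modulus $1$, and those in the second have modulus in $(0,1)$. The functions $t^ke^{zt}$ are linearly independent. So $t\,\bbe f(x-Y_t^\infty)$ can be a polynomial only if both terms vanish identically. At $t=0$ this would give $\cos x=\sin(x/2)=0$, which is impossible. This proves (\ref{Low}).

Let $\mathcal U_k$ be the set of $w$ such that, for some $\tau<1/k$, $D_w(\tau,y)>k\tau^q$ for all $y\in I$. It is open by compactness of $I$, and dense by (\ref{Large}). If $w\in\bigcap_k\mathcal U_k$, then $D_w(\tau,y)$ is $O(\tau^q)$ at no point of $I$. Baire's theorem completes the proof of (i).

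\emph{Proof of (ii).} The upper bound is Theorem \ref{DimThm}(ii) with $a=\eps$, and is trivial if $\theta_*=1$. For the lower bound, it suffices to fix $0<\theta<\theta_*$ and to show that the dimension in $I$ is generically at least $\theta$. Choose $0<\alpha<\beta$ and $\theta'$ with
\[
\theta<\theta'<1-p(r-\alpha\gamma),
\]
and let $N_j:=\lceil\xi_j^{\theta'}\rceil$. Then $N_j/\xi_j\to0$ and $\xi_jN_j^{-1/\theta}\to0$. Let $U$ be a smooth non-decreasing function which goes from $0$ to $1$, with $U'$ compactly supported in $(0,1)$, and set
\[
\varphi_j(y):=c_j\sum_l\Big\{U(N_jy-l)-U\big(\xi_j(y-l/N_j)\big)\Big\}.
\]
The sum is over the integers $l$ such that the cell $[l/N_j,(l+1)/N_j]$ is contained in $I'$. For large $j$, each term is supported in its own cell. Hence $|\varphi_j|\le c_j$, $-\varphi_j'\ge-Cc_jN_j$, and
\[
c_jN_j+\|w_j-w_0\|\le Cc_j\xi_j^r(N_j/\xi_j)^{1/p}\le C\xi_j^{\,r-\alpha\gamma-(1-\theta')/p}\longrightarrow0 .
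\]
In particular, $w_j\ge0$ eventually. Also, for each $L$ and all large $j$,
\begin{equation}\label{Step}
c_j^{-1}\varphi_j(l/N_j+x/\xi_j)=-U(x),\qquad|x|\le L,
\end{equation}
for all the $l$ in the sum.

There is $x_0$ such that $t\,\bbe U(x_0-Y_t^\infty)$ is not a polynomial of degree at most $n$ on $[0,1]$. Otherwise, taking the $n$-th difference in $t$ with step $1/(n+1)$, we would get $U*\mu*(\mu-\delta_0)^{*n}=0$, where $\mu$ is the law of $Y^\infty_{1/(n+1)}$. The Fourier transform of $U'$ has isolated zeros and that of $\mu$ has none. So $\mu=\delta_0$, contradicting $|\psi_\infty(1)|=1$. Now put
\[
\Gamma(N,z):=I\cap\big(z+N^{-1}\mathbb Z+[0,N^{-1/\theta}]\big),\qquad\Gamma_j:=\Gamma(N_j,x_0/\xi_j).
\]
By (\ref{Step}) and Lemma \ref{Blow}, for any $y_j\in\Gamma_j$, the functions $c_j^{-1}P_{\tau_jt}\varphi_j(y_j)$ converge boundedly to $-\bbe U(x_0-Y_t^\infty)$. This proves (\ref{Low}).

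Let $\mathcal U_k$ be the set of $w$ such that, for some $\tau<1/k$, some integer $N>k$ and some $z$, $D_w(\tau,y)>k\tau^q$ on $\Gamma(N,z)$. As before, $\mathcal U_k$ is open and dense. For $w\in\bigcap_k\mathcal U_k$, we can extract sets $\Gamma(L_i,z_i)$, with $L_1$ large and $L_i$ increasing as fast as we wish, on whose intersection (\ref{Exp}) fails. This intersection contains a Cantor set in which each interval of generation $i-1$ contains at least $m_i\ge2$ intervals of generation $i$, separated by gaps of at least $g_i$. Here we can take $g_i:=1/(2L_i)$ and, for $i\ge2$, $m_i:=\lfloor L_iL_{i-1}^{-1/\theta}/2\rfloor$. By \cite[Example 4.6]{Falconer}, such a set has dimension at least
\[
\liminf_{i\to\infty}\frac{\log(m_1\cdots m_{i-1})}{-\log(m_ig_i)} .
\]
If $\log L_{i-1}/\log L_i\to0$, this lower limit is at least $\theta$.
\end{proof}

Say that a L\'evy process \emph{has the same small jumps as $X$} if, for some $\eps>0$, deleting from both the jumps of modulus larger than $\eps$ leaves two processes with the same law. Taking $r=1$ in Theorems \ref{AE} and \ref{Converse}(i), we obtain the following alternative.

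\begin{cllry}\label{Dich}
For any L\'evy process $X$ and any $q>1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $|\psi(\xi)|^{q-1}=O(|\xi|)$ as $|\xi|\to\infty$.
\item[(b)] Every L\'evy process with the same small jumps as $X$ has an expansion of order $q$ at almost every level $y>0$.
\item[(c)] Every such process has an expansion of order $q$ at some level $y\ge1$.
\end{enumerate}
\end{cllry}

\section{Stable processes and related models}\label{SEx}

The growth conditions can be read off the triplet by means of (\ref{Pruitt}) below. For $0<\alpha<1$, $\psi(\xi)=O(|\xi|^\alpha)$ if and only if
\[
\sigma=0,\qquad\nu(\{|x|>\ell\})=O(\ell^{-\alpha})\ \text{ as }\ell\to0,\qquad b=\int_{|x|\le1}x\,\nu(dx).
\]
For $\alpha=1$, the last condition is replaced by $\int_{\ell<|x|\le1}x\,\nu(dx)=O(1)$, and for $1<\alpha<2$ it is dropped. For $\alpha=2$ there is no condition, which gives (\ref{ThreeHalves}). In the examples, $Z$ is an arbitrary compound Poisson process, independent of $S$.

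\begin{exmpl}
Let $X=S+Z$, where $S$ is a non-zero strictly $\alpha$-stable process. The expansion of order $1+1/\alpha$ holds at almost every level, and for suitable $Z$ no higher order holds at almost every level. For $q<1+1/\alpha$, the exceptional set has dimension at most $\alpha(q-1)$. The fractional powers found in \cite{Marchal} at a given level, when they are of order at most $1+1/\alpha$, can therefore occur only on a null set of levels. In comparison with \cite{DM}, the logarithm at $\alpha=1$ disappears at almost every level, the remainder for $\alpha>1$ becomes $o(t^{1+1/\alpha})$, and further terms exist for $\alpha\le1/2$.
\end{exmpl}

\begin{exmpl}
If $S$ is a normal inverse Gaussian process, then $\psi(\xi)=O(|\xi|)$, and the second order coefficient of $S+Z$ exists almost everywhere. If $S$ is $1$-stable with an asymmetric L\'evy measure, then $|\psi(\xi)|$ is of order $|\xi|\log|\xi|$, and the second order coefficient may exist at no level $y\ge\uy$. Both processes have index $\beta=1$, so the index alone does not decide the critical case.
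\end{exmpl}

\begin{exmpl}
If $S$ is a variance gamma process without drift, then $\beta=0$. Outside a set of levels of Hausdorff dimension zero, $S+Z$ has expansions of \emph{all} orders. After adding a non-zero drift, $\beta=1$, and the best order which can be guaranteed almost everywhere drops to $2$.
\end{exmpl}

\begin{exmpl}
Let $\sigma\ne0$. It is asked in \cite{FH}, after Proposition 3.4, whether the second order coefficient still exists when $s$ is not differentiable near $y$. By Theorem \ref{AE} with $r=q=2$, it exists at almost every level if $s$ has bounded variation on every half-line $[\delta,\infty)$, $\delta>0$. By Theorem \ref{Converse}(i) with $r=1$ and $p=\infty$, a continuous density can make it fail to exist at every level $y\ge\uy$.
\end{exmpl}

\appendix
\section{Verification of Lemma \ref{Basic}}

We write $(\sigma^2,b,\nu)$ and $\psi$ for the triplet and the exponent of $Y$. For $\ell>0$, let $b_\ell:=b+\int x({\bf 1}_{\{|x|\le\ell\}}-{\bf 1}_{\{|x|\le1\}})\nu(dx)$, and consider Pruitt's function
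\[
h(\ell):=\frac{|b_\ell|}{\ell}+\frac{\sigma^2}{\ell^2}+\int\Big(1\wedge\frac{x^2}{\ell^2}\Big)\nu(dx).
\]
Then, with an absolute constant,
\begin{equation}\label{Pruitt}
|\psi(1/\ell)|\le2h(\ell),\qquad h(\ell)\le C\sup_{|\xi|\le1/\ell}|\psi(\xi)| .
\end{equation}
The first inequality follows from the L\'evy--Khintchine formula truncated at $\ell$. For the second, we use $1-u^{-1}\sin u\ge(1\wedge u^2)/7$ to get
\[
-\ell\int_0^{1/\ell}\operatorname{Re}\psi(\xi)\,d\xi\ge\frac17\left(\frac{\sigma^2}{\ell^2}+\int\Big(1\wedge\frac{x^2}{\ell^2}\Big)\nu(dx)\right),
\]
and we note that $|\operatorname{Im}\psi(1/\ell)-b_\ell/\ell|\le\int(1\wedge x^2/\ell^2)\nu(dx)$.

Under (\ref{GY}), we thus have $h(\ell)\le C\ell^{-\alpha}$ for $\ell\le1$. Part (i) follows from
\begin{align*}
Af(y)=-b_\ell f'(y)+\frac{\sigma^2}2f''(y)&+\int_{|x|\le\ell}x^2\int_0^1(1-v)f''(y-vx)\,dv\,\nu(dx)\\
&+\int_{|x|>\ell}\big(f(y-x)-f(y)\big)\nu(dx).
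\end{align*}
Part (ii) is the truncation inequality $\bbp(|Y_t|>x)\le\frac x2\int_{-2/x}^{2/x}(1-\operatorname{Re}e^{t\psi(\xi)})d\xi$, combined with $|1-e^{t\psi}|\le t|\psi|$. Finally, if the jumps are bounded by $\eps\le1$, then
\[
\log\bbe e^{uY_t}\le t\,h(1)\big(|u|+u^2e^{\eps|u|}\big)\le C_\eps\,t\,e^{2\eps|u|},\qquad u\in\bbr .
\]
Markov's inequality with $u=\pm(2\eps)^{-1}\log(e/t)$ gives (iii).

\end{document}
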